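\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lmed}{L_{\mathrm{med}}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[A Short Proof of Smoothing]{A Short Proof of Smoothing for the Zakharov \& Klein-Gordon-Schr\"{o}dinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Compaan's theorems that the nonlinear parts of the Zakharov and Klein-Gordon-Schr\"{o}dinger flows on $\R^d$, $d \geq 2$, are smoother than the data. One trilinear estimate controls all the nonlinearities, and the Cauchy-Schwarz inequality reduces it to the volume of an intersection of three slabs. No angular decomposition, Strichartz estimate, or nonlinear Loomis-Whitney theorem is needed. We also show that the original statements must be corrected in two ranges of negative regularity, one in dimension two and one in dimension four. All their other cases are proved.
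\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two models in which a Schr\"{o}dinger field is coupled to a real wave on $\R^d$, $d \geq 2$. The first is the Klein-Gordon-Schr\"{o}dinger system
\begin{equation}\label{eq:KGS}
\begin{cases}
iu_t + \Delta u = -uv, \\
v_{tt} + (1-\Delta) v = |u|^2,
\end{cases}
\end{equation}
which describes nucleons interacting with mesons. The second is the Zakharov system of plasma physics,
\begin{equation}\label{eq:Z}
\begin{cases}
iu_t + \Delta u = un, \\
n_{tt} - \Delta n = \Delta |u|^2.
\end{cases}
\end{equation}
In both, the data for $u$, the wave, and its time derivative lie in $H^s \times H^r \times H^{r-1}$.

Ginibre, Tsutsumi, and Velo \cite{GTV} developed the local theory of \eqref{eq:Z} in Bourgain spaces in all dimensions. Lower regularities were reached for $d=2$ by Bejenaru, Herr, Holmer, and Tataru \cite{BHHT}, and for $d=3$ by Bejenaru and Herr \cite{BH}. These two works combine angular decompositions with nonlinear Loomis-Whitney inequalities, which originate in \cite{BCW} and were obtained in the required form by induction on scales \cite{BHT, BH}. Pecher \cite{P1, P2} carried this theory over to \eqref{eq:KGS}.

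Compaan \cite{C} studied smoothing for both systems, that is, the gain in regularity of the solution after the linear flow is subtracted. The proof in \cite{C} estimates the Schr\"{o}dinger nonlinearity in thirteen regions, using in part the bilinear estimates of \cite{CDKS}. It quotes the estimates for the wave nonlinearity from the papers above. Erdo\u{g}an and Tzirakis \cite{ET} later proved two-dimensional smoothing estimates for \eqref{eq:Z}, as part of their study of the half-plane, by the methods of \cite{BHHT}.

We treat both nonlinearities of both systems, in every dimension, by one elementary argument. Two applications of Cauchy-Schwarz bound a trilinear convolution by the volume of an intersection of translates of the three supports. This device is not ours. It is the mechanism in the proofs of nonlinear Loomis-Whitney inequalities by Koch and Steinerberger \cite{KS} and by Kinoshita and Schippa \cite[Section 4]{KiS}, and it extends the usual estimate by an intersection of two supports \cite{Tao}. Our contribution is a way to apply it to all interactions at once. If $\xi_1,\xi_2$ are the Schr\"{o}dinger frequencies, we localize to cubes at the smallest of the four scales $\lb\xi_1\rb$, $\lb\xi_2\rb$, $\lb\xi_1+\xi_2\rb$, $\lb\xi_1-\xi_2\rb$. On such cubes, if $\xi_1 + \xi_2$ and $\xi_1-\xi_2$ are both large, either their inner product forces a large modulation or they are transversal. Both alternatives give the same volume bound.

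The statements in the arXiv version of \cite{C}, to which we refer throughout, need two corrections. For $d=2$, $r<0$, and $s<\frac12$, the Schr\"{o}dinger gain claimed there is too large. The correct threshold is $r+\frac12$, the value which appears in \cite[Proposition 4.1]{ET}. For \eqref{eq:KGS} with $d=4$, the hypotheses allow $s<-\frac14$, where solutions need not exist. We prove both of these assertions, and every other case of the two smoothing theorems.

Section \ref{notation} fixes notation, and Section \ref{statements} lists the results. In Section \ref{smoothingProof} we deduce smoothing from the trilinear estimate, which is proved in Section \ref{estimateProof}. Section \ref{exceptional} deals with the two exceptional ranges and is not used elsewhere.

\section{Notation \& Function Spaces}\label{notation}

Let $\lb \xi \rb = (1+|\xi|^2)^{1/2}$, $A = (1-\Delta)^{1/2}$, and
\[ d_* = \max\{d,3\}. \]
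We write $\chi_E$ for the indicator function of $E$ and $|E|$ for its measure. Implicit constants may depend on $d$ and on the exponents. The Bourgain norms are
\[
\|u\|_{X^{s,b}} = \big\| \lb\xi\rb^s \lb \tau + |\xi|^2 \rb^b \hat u \big\|_{L^2_{\xi,\tau}}, \qquad
\|v\|_{X^{s,b}_\pm} = \big\| \lb\xi\rb^s \lb \tau \pm \lb\xi\rb \rb^b \hat v \big\|_{L^2_{\xi,\tau}}.
\]
Conjugation exchanges $X^{s,b}_+$ and $X^{s,b}_-$. Norms on a time interval are defined by taking the infimum over extensions. The Duhamel operators are
\[
\D F = \int_0^t e^{i(t-t')\Delta} F(t') \d t', \qquad \D_\pm F = \int_0^t e^{\mp i(t-t')A} F(t') \d t'.
\]
In terms of $v^\pm = v \pm iA^{-1}v_t$, the integral form of \eqref{eq:KGS} is
\begin{equation}\label{eq:tKGS}
\begin{cases}
u = e^{it\Delta}u_0 + \frac i2 \D\big(u(v^+ + v^-)\big), \\
v^\pm = e^{\mp itA}v_0^\pm \pm i\, \D_\pm A^{-1}|u|^2.
\end{cases}
\end{equation}
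In terms of $n^\pm = n \pm iA^{-1}n_t$, that of \eqref{eq:Z} is
\begin{equation}\label{eq:tZ}
\begin{cases}
u = e^{it\Delta}u_0 - \frac i2 \D\big(u(n^+ + n^-)\big), \\
n^\pm = e^{\mp itA}n_0^\pm \pm i\, \D_\pm A^{-1}\big(\Delta|u|^2 + \operatorname{Re} n^\pm\big).
\end{cases}
\end{equation}
The data $(u_0,v_0^\pm)$ or $(u_0,n_0^\pm)$ lie in $H^s \times H^r$.

By a \emph{solution} on an interval $J \ni 0$ we mean a solution of these integral equations which, on compact subintervals, belongs to $X^{s,b} \times X^{r,b}_\pm$ for every $b < \frac12$. As usual, the quadratic terms are the limits of those obtained by truncating the factors in spatial frequency. This class contains the solutions considered in \cite{C}, which have $b>\frac12$. It also contains those in the Besov refinements with $b=\frac12$ used at the endpoint in \cite{BHHT}.

\section{Statement of Results}\label{statements}

We begin with the two smoothing theorems.

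\begin{thm}\label{Zthm}
Let $d \geq 2$, $s > -\frac14$, $s+r > -1$, and $s \leq r+1$. Every solution of the Zakharov system \eqref{eq:tZ} on $J$ satisfies
\[
u - e^{it\Delta}u_0 \in C(J; H^{s+\alpha}), \qquad n^\pm - e^{\mp itA}n_0^\pm \in C(J; H^{r+\beta})
\]
whenever
\begin{equation}\label{eq:alpha}
\alpha < \min\big\{ \tfrac12,\; r-s+1,\; r+2-\tfrac{d_*}2 \big\}
\end{equation}
and $\beta < \min\{ 2s-r-\frac{d_*-2}2,\; s-r \}$.
\end{thm}

\begin{thm}\label{KGSthm}
Let $d \geq 2$, $s > -\frac14$, and $s+r > -1$. Every solution of the Klein-Gordon-Schr\"{o}dinger system \eqref{eq:tKGS} on $J$ satisfies
\[
u - e^{it\Delta}u_0 \in C(J; H^{s+\alpha}), \qquad v^\pm - e^{\mp itA}v_0^\pm \in C(J; H^{r+\beta})
\]
whenever \eqref{eq:alpha} holds and $\beta < \min\{ 2s-r-\frac{d_*-6}2,\; s-r+2 \}$.
\end{thm}

Both are consequences of the following estimate.

\begin{prop}\label{trilinear}
Let $d \geq 2$, and suppose that
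\[
s_1+s_2 > -\tfrac12, \qquad s_3 + \min\{s_1,s_2\} > -1, \qquad s_1+s_2+s_3 > \tfrac{d_*-4}2.
\]
Then there is $b \in (0,\frac12)$ such that, for either sign,
\[
\left| \iint u_1 \overline{u_2}\, v \d x \d t \right| \lesssim \|u_1\|_{X^{s_1,b}} \|u_2\|_{X^{s_2,b}} \|v\|_{X^{s_3,b}_\pm}.
\]
\end{prop}

For comparison, the hypotheses of \cite[Theorems 3.1 and 3.2]{C} are as follows.
\begin{itemize}
\item Zakharov, $d=2,3$: \ $r \geq -\frac12$, \ $2s-r \geq \frac12$, \ $r<s<r+1$.
\item Zakharov, $d\geq4$: \ $r > \frac{d-4}4$, \ $2s-r > \frac{d-2}2$, \ $r\leq s\leq r+1$.
\item KGS, $d=2,3$: \ $s>-\frac14$, \ $r > -\frac12$, \ $2s-r \geq -\frac32$, \ $r-2<s<r+1$.
\item KGS, $d\geq4$: \ $r > \frac{d-4}4$, \ $2s-r > \frac{d-6}2$, \ $r-2\leq s\leq r+1$.
\end{itemize}
These imply our hypotheses, except in the last line when $d=4$ and $s \leq -\frac14$. (For $d\geq4$, the wave estimates quoted in \cite{C} assume $s \geq 0$.) Our bounds on $\beta$ are the same as in \cite{C}. So is our bound on $\alpha$, except that for $d=2$ the last entry of \eqref{eq:alpha} is $r+1$ in \cite{C} and $r+\frac12$ here. This affects the minimum only when $r<0$ and $s<\frac12$. The next two results settle these two remaining ranges.

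\begin{prop}\label{twoD}
Let $d=2$, and let $(s,r)$ satisfy the hypotheses listed above for either system, with $r<0$ and $s<\frac12$. For each $\alpha > r+\frac12$ there is a solution on some interval $[0,\delta]$, with data in $H^s \times H^r$, such that $u(t)-e^{it\Delta}u_0 \notin H^{s+\alpha}$ for $0<t\leq\delta$.
\end{prop}

\begin{prop}\label{fourD}
Consider \eqref{eq:tKGS} with $d=4$ and $0<r<2s+1$. If $s=-\frac14$, the conclusion of Theorem \ref{KGSthm} still holds. If $s<-\frac14$, there are data in $H^s\times H^r$ for which no solution exists on any interval $[0,\delta]$.
\end{prop}

\section{Proof of Theorems \ref{Zthm} \& \ref{KGSthm}}\label{smoothingProof}

Since $b<\frac12$ is allowed in Proposition \ref{trilinear}, we need only the following linear fact.

\begin{lem}\label{duhamel}
If $b<\frac12$, then $\D$ maps $X^{\sigma,-b}$ continuously into $C([-T,T];H^\sigma)$ for each $T$. The same holds for $\D_\pm$ on $X^{\sigma,-b}_\pm$.
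\end{lem}

\begin{proof}
For a bounded interval $I$, the Fourier transform of $\int_I e^{-it\Delta}F \d t$ is
\[ \frac1{2\pi}\int \hat F(\xi,\tau)\,\overline{\widehat{\chi_I}(\tau+|\xi|^2)} \d\tau. \]
Cauchy-Schwarz in $\tau$ gives $\|\int_I e^{-it\Delta}F \d t\|_{H^\sigma} \lesssim \|\chi_I\|_{H^b}\|F\|_{X^{\sigma,-b}}$. Since $|\widehat{\chi_I}(\tau)| \leq \min\{|I|, 2/|\tau|\}$, the norm $\|\chi_I\|_{H^b}$ is bounded in terms of $|I|$ and tends to zero with $|I|$. The proof for $\D_\pm$ is identical.
\end{proof}

Take $(s_1,s_2,s_3) = (s,-s-\alpha,r)$ in Proposition \ref{trilinear}. Its hypotheses become $s+r>-1$ and \eqref{eq:alpha}. Under these conditions, duality gives
\begin{equation}\label{eq:sch}
\|uv\|_{X^{s+\alpha,-b}} \lesssim \|u\|_{X^{s,b}}\|v\|_{X^{r,b}_\pm}
\end{equation}
for some $b<\frac12$. Taking $(s_1,s_2,s_3) = (s,s,-\sigma)$ instead, we find
\begin{equation}\label{eq:wave}
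\|u_1\overline{u_2}\|_{X^{\sigma,-b}_\pm} \lesssim \|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}
\end{equation}
for $s>-\frac14$ and $\sigma < \min\{s+1,\; 2s-\frac{d_*-4}2\}$.

Now restrict a solution to a compact subinterval of $J$ containing $0$, and extend it to $X^{s,b}\times X^{r,b}_\pm$. The claim for $u$ in both theorems follows from \eqref{eq:sch} and Lemma \ref{duhamel}. For $v^\pm$, use \eqref{eq:wave} with $\sigma = r+\beta-1$, since $A^{-1}$ gains one derivative. For $n^\pm$, use it with $\sigma = r+\beta+1$, since $A^{-1}\Delta$ loses one. In each case the condition on $\sigma$ is exactly the stated condition on $\beta$. Finally, the linear term $A^{-1}\operatorname{Re}n^\pm$ in \eqref{eq:tZ} lies in $L^2_tH^{r+1} \subset X^{r+\beta,-b}_\pm$, because $\beta < s-r \leq 1$. \qed

\section{Proof of Proposition \ref{trilinear}}\label{estimateProof}

Set $\phi_1(\xi) = -|\xi|^2$, $\phi_2(\xi) = |\xi|^2$, and $\phi_3(\xi) = \mp\lb\xi\rb$. Let $\Gamma$ be the set of triples $(\xi_j,\tau_j)_{j=1}^3$ with sum zero, with the measure $\d\xi_1\d\tau_1\d\xi_2\d\tau_2$. By Plancherel's theorem, we must show that
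\begin{equation}\label{eq:mainEst}
\int_\Gamma \prod_{j=1}^3 \frac{f_j(\xi_j,\tau_j)}{\lb\xi_j\rb^{s_j}\lb\tau_j-\phi_j(\xi_j)\rb^b} \lesssim \prod_{j=1}^3\|f_j\|_{L^2}
\end{equation}
for nonnegative $f_j$. Introduce a fourth frequency $\xi_4 = \xi_1-\xi_2$. On $\Gamma$ we have the resonance identity
\begin{equation}\label{eq:res}
\Omega := \sum_{j=1}^3 \big(\phi_j(\xi_j)-\tau_j\big) = \xi_3\cdot\xi_4 + \phi_3(\xi_3).
\end{equation}

We use two elementary lemmas. The first is the Cauchy-Schwarz argument of \cite{KS, KiS}, written for arbitrary sets.

\begin{lem}\label{CS}
Suppose that $f_j \geq 0$ vanishes outside $S_j \subset \R^{d+1}$, and let
\[ V = \sup_{z_1,z_2} \big|(z_1-S_1)\cap(z_2-S_2)\cap S_3\big|. \]
Then $\int_\Gamma f_1f_2f_3 \leq V^{1/2}\prod_j\|f_j\|_{L^2}$.
\end{lem}

\begin{proof}
The integral equals $\int_{S_3} f_3(z)\,(f_1*f_2)(-z)\d z$. By Cauchy-Schwarz,
\[
(f_1*f_2)(-z)^2 \leq \int f_1(x)^2\chi_{S_2}(-z-x)\d x \int f_2(y)^2\chi_{S_1}(-z-y)\d y.
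\]
Integrate over $z \in S_3$, first with $x$ and $y$ fixed. The result is at most $V\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2$. Cauchy-Schwarz in $z$ finishes the proof.
\end{proof}

\begin{lem}\label{sublevel}
Let $m \in \{1,2\}$, and let $q_1,\dots,q_m \in \R^d$ be nonzero, with $|q_1\cdot q_2| \leq \frac12|q_1||q_2|$ if $m=2$. Let $B \subset \R^d$ be convex, of diameter at most $\rho$. If $\Psi = (\Psi_1,\dots,\Psi_m)$ is smooth and $|\nabla\Psi_i - q_i| \leq \frac14|q_i|$ on $B$, then for measurable $G \subset \R^m$,
\[ \big|\{\xi\in B : \Psi(\xi)\in G\}\big| \lesssim \frac{\rho^{d-m}|G|}{\prod_i|q_i|}. \]
\end{lem}

\begin{proof}
Dividing $\Psi_i$ by $|q_i|$, we may assume $|q_i|=1$. For $h$ in the span $P$ of the $q_i$, we have $\sum_i(q_i\cdot h)^2 \geq \frac12|h|^2$, so $|q_i\cdot h| \geq \frac12|h|$ for some $i$. Thus $|\Psi(\xi+h)-\Psi(\xi)| \geq \frac14|h|$ whenever $\xi, \xi+h\in B$. On each slice of $B$ parallel to $P$, the map $\Psi$ therefore has a $4$-Lipschitz inverse, and the preimage of $G$ has measure at most $4^m|G|$. Integrate over the remaining $d-m$ directions.
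\end{proof}

Fix dyadic $N_1,\dots,N_4 \geq 1$ and numbers $L_1,L_2,L_3 \geq 1$. Let $\Gamma'$ be the part of $\Gamma$ where
\[
N_k \leq \lb\xi_k\rb < 2N_k \quad (1 \leq k\leq4), \qquad |\tau_j-\phi_j(\xi_j)| \leq L_j \quad (1 \leq j\leq3).
\]
We may assume that $\Gamma'$ is nonempty. Write $L_{\min}\leq\Lmed\leq L_{\max}$ for the $L_j$ in increasing order, and put
\[
N = \max_k N_k, \qquad \ell = \min_k N_k, \qquad K = \frac{\ell^{(d-2)/2}}{(N_3N_4)^{1/2}}.
\]
Any two of $\xi_1,\dots,\xi_4$ determine the others by fixed linear formulas. Hence
\begin{equation}\label{eq:three}
\max\{N_j,N_k\} \approx N \quad\text{whenever } j\neq k.
\end{equation}

\begin{lem}\label{dyadic}
For nonnegative $f_j$,
\[
\int_{\Gamma'} f_1f_2f_3 \lesssim \min\Big\{ K(L_1L_2L_3)^{1/2},\; \ell^{d/2}L_{\min}^{1/2} \Big\}\prod_{j=1}^3\|f_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
Tile $\R^d$ by cubes of diameter $\ell/100$. Call a pair of tiles $(Q_1,Q_2)$ active if some point of $\Gamma'$ has $\xi_1\in Q_1$ and $\xi_2\in Q_2$. For such a pair, put $Q_3 = -Q_1-Q_2$. Then
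\begin{equation}\label{eq:cubes}
\sum_{\text{active pairs}}\ \prod_{j=1}^3\|f_j\|_{L^2(Q_j\times\R)} \lesssim \prod_{j=1}^3\|f_j\|_{L^2}.
\end{equation}
Indeed, if $\ell$ is $N_3$ or $N_4$, each of $Q_1,Q_2$ determines the other up to $O(1)$ choices, and we apply Cauchy-Schwarz to the first two factors. If $\ell=N_1$, there are $O(1)$ choices of $Q_1$. For each of them, the cubes $Q_2$ are disjoint and the cubes $Q_3$ have bounded overlap, so we apply Cauchy-Schwarz to the last two factors. The case $\ell=N_2$ is symmetric.

Fix an active pair, and let $a_1,\dots,a_4$ be the values of $\xi_1,\dots,\xi_4$ at a point of $\Gamma'$ which makes it active. We apply Lemma \ref{CS} to the slabs
\[ S_j = \{(\xi,\tau) : \xi\in Q_j,\ |\tau-\phi_j(\xi)|\leq L_j\}. \]
By \eqref{eq:cubes}, it suffices to prove that
\begin{equation}\label{eq:volume}
V \lesssim \ell^dL_{\min} \qquad\text{and}\qquad V \lesssim \frac{\ell^{d-2}L_1L_2L_3}{N_3N_4}.
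\end{equation}

With $z_j = (p_j,c_j)$, the intersection in Lemma \ref{CS} is
\[ \{(\xi,\tau) : \xi\in B,\ |\tau-\psi_j(\xi)|\leq L_j \text{ for } j=1,2,3\}. \]
Here $B = (p_1-Q_1)\cap(p_2-Q_2)\cap Q_3$ is convex, of diameter at most $\ell$, while $\psi_3=\phi_3$ and $\psi_j(\xi) = c_j-\phi_j(p_j-\xi)$ for $j=1,2$. On $B$ we have
\[ |\nabla\psi_1+2a_1| \leq \tfrac{\ell}{50}, \qquad |\nabla\psi_2-2a_2| \leq \tfrac{\ell}{50}, \qquad |\nabla\psi_3|\leq1. \]
Define
\[
\Phi_1 = \psi_3-\psi_1, \quad \Phi_2 = \psi_2-\psi_3, \quad \Phi_3 = -\Phi_1-\Phi_2 = \psi_1-\psi_2, \quad \Phi_4 = \Phi_1-\Phi_2.
\]
The $\Phi_k$ obey the same linear relations as the $a_k$, so $|\nabla\Phi_k-2a_k| \leq \frac{\ell}{25}+2$ on $B$ for all four $k$. In particular,
\begin{equation}\label{eq:grad}
|\nabla\Phi_k-2a_k| \leq \tfrac14|2a_k| \quad\text{on } B, \qquad\text{if } N_k\geq8.
\end{equation}
It follows that
\begin{equation}\label{eq:one}
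\big|\{\xi\in B : |\Phi_k|\leq h\}\big| \lesssim \frac{\ell^{d-1}h}{N_k} \qquad\text{for } h\geq1.
\end{equation}
For $N_k\geq8$ this is Lemma \ref{sublevel} with $m=1$. For $N_k<8$ it is trivial, since then $\ell<8$.

Integrate in $\tau$ across the thinnest slab. The volume of the intersection is at most $2L_{\min}|E|$, where
\[ E = \{\xi\in B : |\Phi_j|\leq2\Lmed,\ |\Phi_k|\leq2L_{\max}\} \]
for some distinct $j,k\in\{1,2,3\}$. Since $|E|\lesssim\ell^d$, the first bound in \eqref{eq:volume} holds. For the second, we need
\begin{equation}\label{eq:E}
|E| \lesssim \frac{\ell^{d-2}\Lmed L_{\max}}{N_3N_4}.
\end{equation}

\medskip\noindent\textbf{Case 1.} $\min\{N_3,N_4\}<8$. Here $\ell\approx1$, and $N_3N_4\approx N\approx\max\{N_j,N_k\}$ by \eqref{eq:three}. So \eqref{eq:one} gives $|E|\lesssim L_{\max}/N$, which implies \eqref{eq:E}.

\medskip\noindent\textbf{Case 2.} $L_{\max}\geq N_3N_4/16$. Since $N_j\geq\ell$, \eqref{eq:one} gives $|E|\lesssim\ell^{d-2}\Lmed$, which implies \eqref{eq:E}.

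\medskip\noindent\textbf{Case 3.} $N_3,N_4\geq8$ and $L_{\max}<N_3N_4/16$. Evaluating \eqref{eq:res} at our chosen point of $\Gamma'$ yields
\[ |a_3\cdot a_4| \leq 3L_{\max}+2N_3 \leq \tfrac7{16}N_3N_4 \leq \tfrac12|a_3||a_4|. \]
By this and \eqref{eq:grad}, Lemma \ref{sublevel} applies to $\Psi = (\Phi_3,\Phi_4)$ with $(q_1,q_2) = (2a_3,2a_4)$. The pair $\Psi$ is a linear function of $(\Phi_j,\Phi_k)$ with determinant $\pm2$. Thus $\Psi$ maps $E$ into a parallelogram of area $O(\Lmed L_{\max})$, and \eqref{eq:E} follows.
\end{proof}

It remains to sum. We claim that for some $\epsilon\in(0,1]$,
\begin{equation}\label{eq:gain}
K N_1^{-s_1}N_2^{-s_2}N_3^{-s_3} \lesssim N^{-\epsilon}.
\end{equation}
By \eqref{eq:three}, one of the $N_k$ equals $\ell$ and the other three are comparable to $N$. The left side is then comparable to a monomial in $\ell$ and $N$, so it is enough to check $\ell=N$ and $\ell=1$. At $\ell=N$, the exponent of $N$ is $\frac{d-4}2-s_1-s_2-s_3$. At $\ell=1$, it is
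\[
-1-s_2-s_3, \qquad -1-s_1-s_3, \qquad -\tfrac12-s_1-s_2, \qquad\text{or}\qquad -\tfrac12-s_1-s_2-s_3,
\]
according as $\ell$ is $N_1$, $N_2$, $N_3$, or $N_4$. The hypotheses of the proposition say exactly that these five numbers are negative. This proves \eqref{eq:gain}.

The second constant in Lemma \ref{dyadic} is at most $KN^2(L_1L_2L_3)^{1/6}$. Hence the minimum there is at most $KN^{2\theta}(L_1L_2L_3)^{\frac12-\frac\theta3}$ for any $\theta\in[0,1]$. Choose $\theta=\epsilon/4$ and $b=\frac12-\frac\theta6$. Split the integral in \eqref{eq:mainEst} according to the $N_k$ and to dyadic $L_j$ with $L_j/2\leq\lb\tau_j-\phi_j(\xi_j)\rb<L_j$. By \eqref{eq:gain}, it is bounded by a constant times
\[
\sum_{N_1,\dots,N_4}\ \sum_{L_1,L_2,L_3} N^{-\epsilon/2}(L_1L_2L_3)^{-\theta/6}\prod_{j=1}^3\|f_j\|_{L^2} \lesssim \prod_{j=1}^3\|f_j\|_{L^2}.
\]
This completes the proof of Proposition \ref{trilinear}, and so of Theorems \ref{Zthm} and \ref{KGSthm}. \qed

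\section{Proof of Propositions \ref{twoD} \& \ref{fourD}}\label{exceptional}

In this section only, we use the standard linear estimate \cite[Lemma 2.1]{GTV}. If $0\leq b<\frac12$ and $0\leq b'\leq1-b$, then on $[-\delta,\delta]$,
\begin{equation}\label{eq:GTV}
\|\D F\|_{X^{\sigma,b'}} \leq C_\delta\|F\|_{X^{\sigma,-b}},
\end{equation}
with $C_\delta\lesssim\delta^{1-b-b'}$ for $\delta\leq1$, and likewise for $\D_\pm$. All norms below are local in time. We denote the wave in either system by $v^\pm$, and write
\[
u_L = e^{it\Delta}u_0, \qquad v_L^\pm = e^{\mp itA}v_0^\pm, \qquad U = u-u_L, \qquad V^\pm = v^\pm-v_L^\pm.
\]
The examples are built from the boxes
\[ R_M = [-M^{-1},M^{-1}]\times[-1,1]^{d-1}, \qquad M = 10^2,10^3,\dots, \]
which satisfy $|R_M|\approx M^{-1}$ and $\chi_{R_M}*\chi_{R_M}\gtrsim M^{-1}$ on $R_M$. They follow the pattern of the counterexamples to the local theory in \cite[Section 6]{BHHT} and \cite{P1}. Let $e_1$ be the first coordinate vector.

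\begin{proof}[Proof of Proposition \ref{twoD}]
Raise $s$ and $r$ by the same small amount, keeping $s+\alpha$ fixed. We may then assume that the upper bounds for the two gains in Theorem \ref{Zthm} or \ref{KGSthm} are positive. By \eqref{eq:sch}, \eqref{eq:wave}, and \eqref{eq:GTV} with $\frac12<b'<1-b$, the contraction principle gives a local solution for any data. The same estimates show that $U\in X^{s+\gamma,1/2}$ and $V^\pm\in X^{r+\gamma,1/2}_\pm$ for small $\gamma=\gamma(s,r)>0$.

Put $\sigma_0 = s+r+\frac12$. Since $r<0$ and $s<\frac12$, we may also require $\sigma_0+\gamma<\min\{s+\frac12,r+1\}$. Apply \eqref{eq:sch}, at regularities $(s+\gamma,r)$ and $(s,r+\gamma)$, to the two terms of
\[ uv^\pm-u_Lv_L^\pm = Uv^\pm+u_LV^\pm. \]
Their Duhamel integrals lie in $C_tH^\sigma$ for every $\sigma<\sigma_0+\gamma$. Choose $\epsilon>0$ with $3\epsilon<\min\{\gamma,\ \alpha-r-\frac12\}$. It suffices to find data for which $Y = \D\big(u_L(v_L^++v_L^-)\big)$ is not in $H^{\sigma_0+3\epsilon}$ at any small positive time.

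Take $v_0^- = \overline{v_0^+}$ and
\[
\widehat{u_0} = \sum_M M^{\frac12-s-\epsilon}\chi_{-Me_1+R_M}, \qquad
\widehat{v_0^+} = \sum_M M^{\frac12-r-\epsilon}\chi_{(2M+1)e_1+R_M}.
\]
These data lie in $H^s\times H^r$. Because $M$ runs over powers of ten, only the $M$-th terms of $u_0$ and $v_0^+$ contribute to $Y$ at a frequency $\xi\in(M+1)e_1+R_M$. For $\eta\in-Me_1+R_M$, the phase of this interaction is
\[ |\xi|^2-|\eta|^2-\lb\xi-\eta\rb = (M+1)^2-M^2-(2M+1)+O(1) = O(1). \]
So for small $t>0$, uniformly in $M$, there is no cancellation, and $|\widehat Y(t,\xi)|\gtrsim tM^{-s-r-2\epsilon}$ on this box. Therefore $\|Y(t)\|_{H^{\sigma_0+3\epsilon}}\gtrsim tM^\epsilon$ for every $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fourD}]
Here $s>-\frac12$ and $0<r<\frac12$. The proof of the claim for $u$ in Section \ref{smoothingProof} used only $s+r>-1$, so it still applies.

Suppose that a solution has $u_0\in H^{s_*}$, where $s\leq s_*\leq-\frac14$ and $2s_*+\frac r2>-\frac12$. Finitely many applications of \eqref{eq:sch} with $\alpha=r/2$ and of \eqref{eq:GTV} give $u\in X^{s_*,1/2}$ and $U\in X^{s_*+r/2,1/2}$. Proposition \ref{trilinear} with $s_3=\frac12$ then applies to both terms of $|u|^2-|u_L|^2 = u_L\overline U+U\overline u$. By Lemma \ref{duhamel},
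\begin{equation}\label{eq:reduce}
V^\pm\mp iA^{-1}W^\pm\in C_tH^{1/2}, \qquad\text{where } W^\pm = \D_\pm|u_L|^2.
\end{equation}

First let $s<-\frac14$. Take $s_* = -\frac14-2\epsilon$ with $\epsilon>0$ small, $v_0^\pm=0$, and
\[ \widehat{u_0} = \sum_M M^{\frac34+\epsilon}\chi_{Me_1+R_M}. \]
Then $u_0\in H^{s_*}$ and $\widehat{u_0}\in L^1$. At frequencies $|\xi|\leq2$, only the interaction of each box with itself contributes to $e^{itA}W^+$, and its phase is $O(1)$. For small $t>0$ all these contributions have nonnegative real part. Hence $|\widehat{W^+}(t,\xi)|\gtrsim tM^{\frac12+2\epsilon}$ on $R_M$, and the $L^2$ norm of $\widehat{W^+}(t)$ over $|\xi|\leq2$ is at least a constant times $tM^{2\epsilon}$ for every $M$. This contradicts \eqref{eq:reduce}, since $V^+\in L^2_tH^r$. So there is no solution.

Now let $s=s_*=-\frac14$. The condition on $\beta$ is $r+\beta<\frac12$. By \eqref{eq:reduce}, we must show that $W^\pm\in C_tH^{-s_3}$ for each $s_3>\frac12$. For bounded $t$ we have $|\int_0^te^{it'\Omega}\d t'|\lesssim\lb\Omega\rb^{-1}$. By duality and dominated convergence, it suffices to prove
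\[
\int_{\xi_1+\xi_2+\xi_3=0}\frac{\lb\xi_1\rb^{1/4}\lb\xi_2\rb^{1/4}}{\lb\xi_3\rb^{s_3}\lb\Omega\rb}\prod_{j=1}^3g_j(\xi_j) \lesssim \prod_{j=1}^3\|g_j\|_{L^2}
\]
for nonnegative $g_j$, with $\Omega$ as in \eqref{eq:res}. Decompose dyadically in the $N_k$ and in $\lb\Omega\rb\approx L\lesssim N^2$. Apply Lemma \ref{dyadic} to $f_j = g_j\chi_{\{|\tau-\phi_j|\leq L_j\}}$ with $(L_1,L_2,L_3)=(1,1,3L)$. This shows that the integral of $g_1g_2g_3$ over the piece where $|\Omega|\leq L$ is $O(KL)\prod_j\|g_j\|_{L^2}$.

With $s_1=s_2=-\frac14$, the proof of \eqref{eq:gain} still gives a power gain unless $\ell=N_3\ll N$. This gain absorbs the $O(\log2N)$ values of $L$. Suppose then that $\ell=N_3\ll N$. For fixed $\xi_1$, the gradient of $\Omega$ in $\xi_3$ is $2\xi_1+O(\ell)$. By Lemma \ref{sublevel}, the set of $\xi_3$ with $|\xi_3|\leq2\ell$ and $|\Omega|\leq L$ has measure $O(\ell^3L/N)$. Cauchy-Schwarz in $\xi_3$ and then in $\xi_1$ lets us replace $KL$ above by $(\ell^3L/N)^{1/2}$. Combining the two bounds and restoring the weights, the piece contributes at most a constant times
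\[
\ell^{\frac12-s_3}\min\{1,\ \ell L^{-1/2}\}\,\|g_1\|_{L^2(\lb\xi\rb\approx N)}\|g_2\|_{L^2(\lb\xi\rb\approx N)}\|g_3\|_{L^2}.
\]
This is summable in $L$ and $\ell$ because $s_3>\frac12$, and in $N$ by Cauchy-Schwarz.
\end{proof}

\end{document}
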